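\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfV}{\mathsf V}
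\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Oort's conjecture at superspecial points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karemaker and Yu proved Oort's conjecture in odd characteristic by finding, on each irreducible component of the supersingular locus $\calS_g$, points of $a$-number $g-2$ with automorphism group $\{\pm1\}$. We show that, apart from finitely many pairs $(g,p)$ with $g\ge2$, each component contains a \emph{superspecial} point with this property. For $g\ge10^6$ and every prime $p$, including $p=2$, a single superspecial point defined over $\F_p$ serves for all components at once. In this range we prove that every irreducible component of $\calS_g$ passes through every superspecial point.
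\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an integer $g\ge2$, and put $k=\overline{\F}_p$. We write $\calA_g$ for the coarse moduli space over $k$ of principally polarised abelian varieties of dimension $g$, without level structure, and $\calS_g$ for its supersingular locus. A point $(X,\lambda)$ is said to have \emph{extra automorphisms} if $\Aut(X,\lambda)\neq\{\pm1\}$; automorphisms are always taken over $k$. Such points form a closed subset. Oort's conjecture \cite{EMO} predicts that this subset contains no irreducible component of $\calS_g$, so it amounts to finding one point without extra automorphisms on each component. We ask how special these points can be, and how few of them suffice.

The conjecture was proved for odd $p$ by Ibukiyama \cite{Ibu} and Karemaker--Pries \cite{KP} when $g=2$, by Karemaker--Yobuko--Yu \cite{KYY} when $g=3$, and by Dragutinovi\'c \cite{Dra} and Karemaker--Yu \cite{KY1} when $g=4$. The last paper also treats all even $g$ for $p\ge5$. Viehmann \cite{Vie} proved it for all pairs $(g,p)$ other than $(2,2)$, $(3,2)$ and $(4,2)$, where it is false. Shimada and Takamatsu extended it to several strata of $\calS_g$ for $p\ge5$ \cite{ST1}, and then determined the dimension of the locus in $\calS_g$ with extra automorphisms \cite{ST2}.

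Our starting point is the main theorem of Karemaker and Yu in \cite{KY2}. Let $E$ be a supersingular elliptic curve, let $g\ge3$, and let $\mu$ be a principal polarisation on $E^g$. They consider a moduli space $\calP_\mu$ over $\F_{p^2}$ of chains of isogenies
\[
(E^g,p\mu)\longrightarrow(Y_1,\lambda_1)\longrightarrow(Y_0,\lambda_0),
\]
which is a $\bbP^1$-bundle over the Fermat hypersurface $\calF\subseteq\bbP^{g-1}$ of degree $p+1$. For $p>2$ they prove that $\Aut(Y_0,\lambda_0)=\{\pm1\}$ on an explicit open subset of $\calP_\mu$. As $\mu$ varies, these open subsets give a set $\calU\subseteq\calS_g$ of dimension $g-1$ and $a$-number $g-2$ which meets every component. The points of $\calF$ that they use lie on no $\F_{p^2}$-rational quadric, and therefore have degree at least $g(g+1)/2$ over $\F_{p^2}$.

In this paper we replace $\calU$ by a set of superspecial points. These are the points of the largest possible $a$-number $g$. There are finitely many of them, and all are defined over $\F_{p^2}$.

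\begin{introtheorem}\label{thm:A}
For all but finitely many pairs $(g,p)$ with $g\ge2$, every irreducible component of $\calS_g$ contains a superspecial point with automorphism group $\{\pm1\}$.
\end{introtheorem}

In large dimension one point is enough, in every characteristic, and it can be found over the prime field.

\begin{introtheorem}\label{thm:B}
Let $g\ge10^6$ and let $p$ be any prime.
\begin{itemize}
\item[(i)] Every irreducible component of $\calS_g$ contains every superspecial point of $\calA_g$.
\item[(ii)] There is a principally polarised superspecial abelian variety of dimension $g$ over $\F_p$ which has automorphism group $\{\pm1\}$ over $k$ and lies on every irreducible component of $\calS_g$.
\end{itemize}
\end{introtheorem}

For fixed $g$ and large $p$, we show that the conclusion of Karemaker and Yu holds at most of the $\F_{p^2}$-rational points of each $\calP_\mu$. Their hypotheses exclude all of these points.

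\begin{introtheorem}\label{thm:C}
For every $g\ge3$ there is a constant $c_g$ such that, for every prime $p$ and every principal polarisation $\mu$ on $E^g$, the proportion of points of $\calP_\mu(\F_{p^2})$ with $\Aut(Y_0,\lambda_0)\ne\{\pm1\}$ is at most $c_g/p$.
\end{introtheorem}

Some exceptions in Theorem~\ref{thm:A}, and some lower bound on $g$ in Theorem~\ref{thm:B}, are necessary; see Remark~\ref{rem:final}. We do not determine the exceptional pairs, and the number $10^6$ has not been optimised. The set $\calU$ is also invariant under prime-to-$p$ Hecke correspondences. This property cannot be kept at $a$-number $g$, because the superspecial points form one Hecke orbit, which contains products of elliptic curves.

The proofs in \cite{KY1,KY2,ST1,Vie} bound the torsion in the automorphism group of a quasi-polarised $p$-divisible group. At a superspecial point there is always extra torsion, so a global argument is needed. We first give a sufficient condition for a superspecial point to lie on a given component, in terms of the relative position at $p$ of two quaternion Hermitian lattices. It shows that each component contains a ball of superspecial points of radius about $g/4$. We then use a form of Kneser's neighbour method \cite{Kne} to show that any two superspecial points are at distance $O(\log^2g)$, uniformly in $p$. For lattices of small rank we use decay of matrix coefficients, as in \cite{COU}; compare \cite{ATY} for superspecial isogeny graphs at primes different from $p$. The known cases of Oort's conjecture are not used.

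Section~2 locates superspecial points on the components and proves Theorem~\ref{thm:B}(i). Section~3 deals with automorphism groups and completes the proofs of the three theorems.

\section{Superspecial points on the components of $\calS_g$}

\subsection{Set-up}\

Let $E$ be an elliptic curve over $\F_p$ whose Frobenius endomorphism $\pi$ satisfies $\pi^2=-p$. Then $O:=\End(E_k)$ is a maximal order in the quaternion algebra $B$ ramified at $p$ and $\infty$. The ideal $\pi O=O\pi$ has residue field $\F_{p^2}$. Conjugation by $\pi$ and the canonical involution both induce the non-trivial automorphism of this field.

By a \emph{lattice} we mean a left $O$-lattice $L$ in a positive definite Hermitian $B$-space, with form $h$ satisfying $h(ax,by)=ah(x,y)\bar b$. We put $Q(x)=h(x,x)$ and $L^\vee=\{x:h(x,L)\subseteq O\}$. We call $L$ \emph{integral} if $L\subseteq L^\vee$, and \emph{unimodular} if $L=L^\vee$. The same terms are used over $O_p=O\otimes\Z_p$. Every such space of rank $g$ is isometric to $B^g$ with $h(x,y)=\sum x_i\bar y_i$, and a unimodular lattice has an orthonormal basis locally at every prime \cite{Shi}.

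We recall the standard dictionary; see \cite{IKO,LO}. Identify $B^g$ with $\Hom(E^g_k,E_k)\otimes\Q$. Each lattice $L\subseteq B^g$ equals $\Hom(X_L,E_k)$ for a superspecial abelian variety $X_L$ with a quasi-isogeny to $E_k^g$. The product polarisation induces a rational polarisation $\lambda_L$ on $X_L$, which is principal exactly when $L$ is unimodular. Isometry classes of unimodular lattices correspond in this way to superspecial points of $\calA_g$, and $\Aut(L)\simeq\Aut(X_L,\lambda_L)$.

Let $W=W(k)$, and let $N$ be the contravariant isocrystal of $E_k^g$ with its alternating pairing. Write $M^t$ for the dual of a $W$-lattice $M\subseteq N$. The Dieudonn\'e module of $X_L$ is $M(L):=M(E_k)\otimes_OL\subseteq N$. It depends only on $L_p$, and we use the same notation for $O_p$-lattices. This construction gives all superspecial Dieudonn\'e lattices in $N$. It respects inclusions, lengths, duals and orthogonal sums, and $M(\pi L)=\sfF M(L)=\sfV M(L)$.

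The self-dual Dieudonn\'e lattices in $N$ are the $k$-points of a reduced Rapoport--Zink scheme $\calN$. A lattice $\Lambda\subseteq B^g$ which is unimodular away from $p$ defines a uniformisation morphism $\Theta_\Lambda:\calN\to\calS_g$ \cite[Chapter~6]{RZ}. It sends $M$ to the principally polarised abelian variety with Dieudonn\'e module $M$ and the same prime-to-$p$ Tate modules as $X_\Lambda$. In particular,
\begin{equation}\label{eq:theta}
\Theta_\Lambda(M(L))=(X_L,\lambda_L)\quad\text{if $L$ is unimodular and $L[1/p]=\Lambda[1/p]$.}
\end{equation}

\begin{definition}
Let $S\subseteq N$ be a superspecial Dieudonn\'e lattice with $S^t=\sfF^{g-1}S$. We call $M\in\calN(k)$ \emph{$S$-rigid} if
\begin{equation}\label{eq:rigid}
\length\,(M+\sfF^jS)/\sfF^jS=\sum_{i=0}^{g-1}(j-i)_+\qquad(0\le j\le g),
\end{equation}
where $x_+=\max(x,0)$. Let $\calV(S)\subseteq\calN$ be the closure of the set of $S$-rigid lattices.
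\end{definition}

Condition \eqref{eq:rigid} says that $M\subseteq S$ and that $(M\cap\sfF^jS)/(M\cap\sfF^{j+1}S)$ has dimension $j+1$ for $0\le j<g$. Put $M_i=M+\sfF^{g-1-i}S$ for $0\le i<g$. Then $M_0=M$, the quotient $M_i/M_{i-1}$ has dimension $i$ and is killed by $\sfF$ and $\sfV$, and
\[
\sfF^{i-j}\sfV^jM_i\subseteq M\cap\sfF^iS=M_i^t\qquad(0\le j\le i).
\]
Hence the $S$-rigid lattices are exactly the last terms of the rigid polarised flag type quotients of Li and Oort which start at $S$. Their main results take the following form; see \cite[Chapters~3 and~4] or the summary in \cite[Section~3]{KYY}.

\begin{theorem}[Li--Oort]\label{thm:LO}\
\begin{itemize}
\item[(i)] The $S$-rigid lattices of $a$-number one are dense in $\calV(S)$.
\item[(ii)] Every irreducible component of $\calS_g$ is the closure of $\Theta_\Lambda(\calV(M(\Lambda)))$ for some lattice $\Lambda\subseteq B^g$ with $\Lambda^\vee=\pi^{g-1}\Lambda$.
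\end{itemize}
\end{theorem}

Put $m=\lfloor g/2\rfloor$. A \emph{standard basis} of a unimodular $O_p$-lattice of rank $g$ consists of $m$ mutually orthogonal pairs $e_i,f_i$ with $Q(e_i)=Q(f_i)=0$ and $h(e_i,f_i)=1$, together with, if $g$ is odd, a vector $e_0$ of norm one orthogonal to all of them. Such a basis exists, since the lattice is unique up to isometry. We need the following form of the elementary divisor theorem; cf.~\cite{Shi}.

\begin{lemma}\label{lem:position}
Let $L,\Lambda\subseteq B_p^g$ be $O_p$-lattices with $L^\vee=L$ and $\Lambda^\vee=\pi^n\Lambda$. There are a standard basis of $L$ and numbers $\xi_1,\dots,\xi_m\in\frac n2+\Z$ such that $\Lambda$ has the basis
\begin{equation}\label{eq:position}
\pi^{-n/2+\xi_i}e_i,\quad\pi^{-n/2-\xi_i}f_i\quad(1\le i\le m),\qquad\text{and $\pi^{-n/2}e_0$ if $g$ is odd.}
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ be minimal with $\pi^a\Lambda\subseteq L$. By duality $L\subseteq\pi^{n-a}\Lambda$, so $2a\ge n$. If $2a=n$, then $L=\pi^{n/2}\Lambda$ and any standard basis will do.

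Otherwise choose $f\in\pi^a\Lambda\setminus\pi L$, then $e\in L$ with $h(e,f)=1$, and $\theta\in O_p$ of reduced trace one. We have $Q(f)\in\pi^{2a-n}O_p\cap\Q_p\subseteq p\Z_p$. By Hensel's lemma,
\[
Q(f+z\theta e)=Q(f)+z+z^2\Nrd(\theta)Q(e)
\]
vanishes for some $z\in Q(f)\Z_p$. Since $z\theta e\in\pi^{2a-n}L\subseteq\pi^a\Lambda\cap\pi L$, we may assume from the start that $Q(f)=0$. Replacing $e$ by $e-Q(e)\theta f$, we also get $Q(e)=0$. The vectors $\pi^{a-n}e$ and $\pi^{-a}f$ span a sublattice $\Lambda'\subseteq\Lambda$ whose dual in the plane $B_pe+B_pf$ is $\pi^n\Lambda'$. So the orthogonal projection onto this plane preserves both $L$ and $\Lambda$, and we conclude by induction on the rank.
\end{proof}

When $n=g-1$, we denote the lattice with basis \eqref{eq:position} by $\Lambda_g(\xi)$.

\subsection{Geometry of the components}\

We first show that a rigid lattice of $a$-number one is in general position with respect to superspecial lattices. The filtration in the proof is the usual one for such modules; cf.~\cite[Section~3]{Vie}.

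\begin{lemma}\label{lem:generic}
Let $M$ be $S$-rigid with $a(M)=1$. Let $S=S_1\oplus\dots\oplus S_g$ be a decomposition into Dieudonn\'e modules of rank two, let $\nu_1\ge\dots\ge\nu_g$ be integers, and put $T=\bigoplus_i\sfF^{\nu_i}S_i$. Then
\[
\length\,(M+T)/T=\sum_{i=1}^g(\nu_i-i+1)_+.
\]
\end{lemma}

\begin{proof}
Let $v$ generate $M$ as a Dieudonn\'e module, and let $M^{(j)}$ be the $W$-span of the elements $\sfF^a\sfV^bv$ with $a,b\ge0$ and $a+b\ge j$. Then $M^{(j)}\subseteq M\cap\sfF^jS$, and $M^{(j)}/M^{(j+1)}$ is a $k$-space spanned by $j+1$ elements. Rigidity and induction on $j$ give $M^{(j)}=M\cap\sfF^jS$ for $j\le g$.

Choose generators $x_i$ of $S_i$ with $\sfF x_i=\sfV x_i$, and write $v\equiv\sum[t_i]x_i\bmod\sfF S$. For $a+b=j$, the class of $\sfF^a\sfV^bv$ in $\sfF^jS/\sfF^{j+1}S$ has coordinates $(t_i^{p^{a-b}})_i$. These classes form a basis when $j=g-1$, so $t_1,\dots,t_g$ are linearly independent over $\F_{p^2}$.

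Let $n$ be the number of indices with $\nu_i\ge i$. Then $\nu_i\ge n$ for $i\le n$, and $\nu_i\le n$ for $i>n$. If $n=0$, then $M\subseteq S\subseteq T$ and we are done. Otherwise let $\pr$ be the projection onto $S_{\le n}=S_1\oplus\dots\oplus S_n$. By the non-vanishing of the Moore determinant of $t_1,\dots,t_n$, the map
\[
M^{(j)}/M^{(j+1)}\longrightarrow\sfF^jS_{\le n}/\sfF^{j+1}S_{\le n}
\]
is injective for $j\le n-1$ and surjective for $j\ge n-1$. It follows that $\pr M$ contains $\sfF^{n-1}S_{\le n}$, hence $\pr T$, and has colength $n(n-1)/2$ in $S_{\le n}$. It also follows that any $x\in M$ with $\pr x\in\pr T\subseteq\sfF^nS_{\le n}$ lies in $M^{(n)}\subseteq\sfF^nS$, and therefore in $T$. Thus $M/(M\cap T)\simeq\pr M/\pr T$, which has length $\sum_{i\le n}\nu_i-n(n-1)/2$.
\end{proof}

In a \emph{tournament}, every two players play one game, which one of them wins.

\begin{proposition}\label{prop:tournament}
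Let $L$ be a unimodular $O_p$-lattice of rank $g\ge2$ with a standard basis, and let $\xi\in(\frac{g-1}2+\Z)^m$. Suppose that there is a tournament on $\{1,\dots,m\}$ in which each player $i$ wins at least $|\xi_i|-1$ games. Then $M(L)\in\calV(S)$, where $S=M(\Lambda_g(\xi))$.
\end{proposition}

\begin{proof}
Interchanging $e_i$ and $f_i$ where necessary, we assume that all $\xi_i\ge0$. If $g=2$, then $\xi_1=\frac12$ and $M(L)$ is itself $S$-rigid. For $g\ge3$ we use induction. We define an orthogonal decomposition $L=L'\oplus L''$, with $L'$ of rank $g'$ spanned by part of the standard basis, and a vector $\xi'$ which satisfies the hypothesis for $L'$.

If $g$ is odd, let $L''=O_pe_0$ and $\xi_i'=\xi_i-\frac12$ for all $i$. The same tournament works for $\xi'$.

If $g$ is even, let $L''=O_pe_m+O_pf_m$ and $a=\frac{g-1}2-\xi_m$. As $\xi_m\in\frac12+\Z$, player $m$ wins at least $\xi_m-\frac12$ games and so loses at most $a$ games. In particular $0\le a\le m-1$. Choose a subset $I\subseteq\{1,\dots,m-1\}$ of size $a$ containing all players who beat $m$. Put $\xi'_i=\xi_i-1$ for $i\in I$, and $\xi_i'=\xi_i$ for the other $i<m$. The tournament obtained by deleting $m$ works for $\xi'$.

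Put $S'=M(\Lambda_{g'}(\xi'))$. The standard basis decomposes $S'$ and $M(L'')$ into summands of rank two. By \eqref{eq:position}, we obtain $S$ from $S'\oplus M(L'')$ by applying a power of $\sfF$ to each summand. The exponents $\nu$ on $S'$, in decreasing order, and $\nu''$ on $M(L'')$ are
\[
\begin{array}{lll}
\nu=(0^{m},(-1)^{m}),&\nu''=(-m)&\text{if $g$ is odd},\\[2pt]
\nu=(0^{a},(-1)^{g-2-2a},(-2)^{a}),\quad&\nu''=(-a,\,-(g-1-a))\quad&\text{if $g$ is even},
\end{array}
\]
where superscripts denote multiplicities. In both cases the numbers $\nu_i-i+1$, together with the entries of $\nu''$, are $0,-1,\dots,-(g-1)$, each occurring once.

Let $M'$ be $S'$-rigid of $a$-number one, and put $M=M'\oplus M(L'')$. By Lemma~\ref{lem:generic},
\[
\length\,(M+\sfF^jS)/\sfF^jS=\sum_i(j+\nu_i-i+1)_++\sum_i(j+\nu_i'')_+=\sum_{i=0}^{g-1}(j-i)_+.
\]
So $M$ is $S$-rigid. Adding the constant summand $M(L'')$ is a morphism of Rapoport--Zink schemes. By Theorem~\ref{thm:LO}(i), it therefore maps $\calV(S')$ into $\calV(S)$. By induction $M(L')\in\calV(S')$, whence $M(L)\in\calV(S)$.
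\end{proof}

\begin{corollary}\label{cor:ball}
For every irreducible component $\calZ$ of $\calS_g$ there is a unimodular lattice $L_0\subseteq B^g$ such that $(X_L,\lambda_L)\in\calZ$ for every unimodular lattice $L\subseteq B^g$ satisfying one of the following conditions:
\begin{itemize}
\item[(i)] $\pi^dL_0\subseteq L$ for an integer $d$ with $0\le d\le(m-1)/2$;
\item[(ii)] $g\ge3$, $L[1/p]=L_0[1/p]$, and $(L+L_0)/L_0$ has length at most one.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\Lambda$ be attached to $\calZ$ by Theorem~\ref{thm:LO}(ii). Apply Lemma~\ref{lem:position} to $O_p^g$ and $\Lambda_p$, and rescale the pairs $e_i,f_i$. This gives a unimodular lattice $L_0$, equal to $\Lambda$ away from $p$, for which all $|\xi_i|\le\frac12$. Then
\[
\pi^m\Lambda\subseteq L_0\subseteq\Lambda_1:=\pi^{g-1-m}\Lambda.
\]
In both cases $L[1/p]=\Lambda[1/p]$. Write $\Lambda_p=\Lambda_g(\xi)$ with respect to a standard basis of $L_p$. By \eqref{eq:theta}, it suffices to find a tournament as in Proposition~\ref{prop:tournament}.

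In case (i) we have $\pi^{m+d}\Lambda\subseteq L$, so $|\xi_i|\le d+\frac12\le m/2$. Place the players on a circle, let each beat the next $\lfloor(m-1)/2\rfloor$ players, and decide any remaining games arbitrarily. Everyone then wins at least $m/2-1$ games.

In case (ii) we have $\sum_i\lfloor|\xi_i|\rfloor=\length\,(L+\Lambda_1)/\Lambda_1\le1$. If $g$ is odd, any tournament works. If $g$ is even, at most one player is required to win a game, which is possible since $m\ge2$.
\end{proof}

\subsection{Arithmetic of unimodular lattices}\

For unimodular lattices $L,L'$ of the same rank, let $\delta(L,L')$ be the infimum of the integers $d\ge0$ such that $L'$ is isometric to a lattice between $\pi^dL$ and $\pi^{-d}L$. The function $\delta$ is symmetric and satisfies the triangle inequality. It does not increase when the same orthogonal summand is added to both lattices. We bound it by splitting off many orthonormal vectors at a time.

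\begin{lemma}\label{lem:norms}
Every integer $n\ge n_0:=(4p)^6$ prime to $p$ is the reduced norm of an element of $O$.
\end{lemma}

\begin{proof}
Give the set of left ideal classes of $O$ the probability measure in which the weight of a class is inversely proportional to the order of its automorphism group. By Eichler's mass formula, the trivial class has weight $\nu=24/((p-1)|O^\times|)>1/p$. The Brandt operator $T_n$ is self-adjoint and has eigenvalue $\sum_{d\mid n}d\ge n$ on the constants. On their orthogonal complement, the Ramanujan bound in weight two bounds its norm by $\tau(n)\sqrt n\le4n^{5/6}$, where $\tau(n)$ is the number of divisors of $n$; see \cite{Piz}. The indicator function $\phi$ of the trivial class thus satisfies
\[
\langle T_n\phi,\phi\rangle\ge n\nu^2-4n^{5/6}\nu>0.
\]
Hence $O$ contains a principal left ideal of reduced norm $n$.
\end{proof}

\begin{lemma}\label{lem:frame}
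Let $L$ be a unimodular lattice of rank $r\ge7$. Put $s=\lceil r/15\rceil$ and $d=\lceil13\log_2r\rceil+27$. Then $L$ contains $s$ pairwise orthogonal vectors of norm $p^d$.
\end{lemma}

\begin{proof}
Put $R=r\sqrt p$. We first construct pairwise orthogonal non-zero vectors $v_1,w_1,\dots,v_s,w_s$ in $L$ such that
\begin{equation}\label{eq:pairs}
Q(v_i)\le R^2,\qquad Q(w_i)\le R^{11},\qquad\gcd(Q(v_i),Q(w_i))\text{ is a power of }p.
\end{equation}

Regard $L$ as a Euclidean $\Z$-lattice of rank $4r$ with squared length $Q$. Its covolume is $(p/4)^r$, and $Q$ is non-degenerate on $L/\ell L$ for every prime $\ell\ne p$. Let $x_1,\dots,x_j\in L$, with $j<r$, be pairwise orthogonal and non-zero, and put $P=\prod Q(x_i)$. Their orthogonal complement $K$ in $L$ with respect to $h$ has $\Z$-rank $n=4(r-j)$. The projection of $L$ to $\sum Bx_i$ is contained in $\sum O\,Q(x_i)^{-1}x_i$, which has covolume $(p/4)^jP^{-2}$. So $K$ has covolume at most $(p/4)^{r-j}P^2$. Let $1\le q_1\le\dots\le q_n$ be the successive minima of $Q$ on $K$. The Hermite constant $\gamma_n$ is at most $n/2\le2r$, so Minkowski's second theorem gives
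\begin{equation}\label{eq:mink}
q_1\cdots q_n\le\gamma_n^n(p/4)^{n/2}P^4\le R^nP^4.
\end{equation}

Suppose that $i<s$ pairs have been chosen, so that $15i<r$. Apply \eqref{eq:mink} to them, with $j=2i$ and $P\le R^{13i}$. We get $q_1\le R^{1+13i/(r-2i)}\le R^2$, which provides $v_{i+1}$. Put $a=Q(v_{i+1})$.

Now include $v_{i+1}$ and apply \eqref{eq:mink} with $j=2i+1$ and $P\le R^{13i+2}$. We get
\[
q_{2r+1}^{\,2r-8i-4}\le R^{4r+44i+4}.
\]
Since $23i+7\le2r$, this gives $q_{2r+1}\le R^6$. Choose $\Q$-linearly independent vectors $b_1,\dots,b_{2r+1}\in K$ of norm at most $R^6$, and put $K'=L\cap\sum\Q b_l\subseteq K$. For $\ell\ne p$, the subspace $K'/\ell K'$ has more than half the dimension of $L/\ell L$, so $Q$ does not vanish identically on it. By the Chinese remainder theorem there is $w\in K'$ such that no prime $\ell\ne p$ divides both $a$ and $Q(w)$. This property is unchanged if we translate $w$ by $a\sum\Z b_l$. The usual bound for the covering radius lets us arrange that
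\[
Q(w)\le\frac{a^2}4\sum_lQ(b_l)\le\frac{2r+1}4R^{10}\le R^{11}.
\]
If $w=0$, then $a$ is a power of $p$ and we take $w=b_1$ instead. Setting $w_{i+1}=w$ completes the construction of \eqref{eq:pairs}.

It remains to find a vector of norm $p^d$ in each $Ov_i+Ow_i$. Write $Q(v_i)=p^\alpha a'$ and $Q(w_i)=p^\beta b'$, where $a'$, $b'$ and $p$ are pairwise coprime. We have $p^d\ge2^{14}r^{13}p^{13}\ge4n_0R^{13}$, so $e=d-\alpha-\beta$ satisfies $p^e\ge4n_0a'b'$. Choose an integer $x$ prime to $p$ with $n_0\le x<n_0+2b'$ and $a'x\equiv p^e\bmod b'$. Then $y=(p^e-a'x)/b'$ is prime to $p$ and at least $n_0$. By Lemma~\ref{lem:norms}, there are $z,z'\in O$ of reduced norms $x,y$. The vector $\pi^\beta zv_i+\pi^\alpha z'w_i$ has norm $p^{\alpha+\beta}(a'x+b'y)=p^d$.
\end{proof}

\begin{lemma}\label{lem:split}
With the notation of Lemma~\ref{lem:frame}, there is a unimodular lattice $L_1$ of rank $r-s$ such that $\delta(L,O^s\perp L_1)\le d$.
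\end{lemma}

\begin{proof}
Multiplying the vectors of Lemma~\ref{lem:frame} by $\pi^{-d}$ gives orthonormal vectors $u_1,\dots,u_s\in\pi^{-d}L$. The lattice $\pi^dL+\sum Ou_i$ is integral, and is unimodular away from $p$. Let $L'$ be a maximal integral lattice containing it. If $L'\ne L'^\vee$, choose $x\in L'^\vee\setminus L'$ with $\pi x\in L'$. Then $Q(x)\in\pi^{-1}O\cap\Q=\Z$, so $L'+Ox$ is integral, a contradiction. Thus $L'$ is unimodular. It contains $\pi^dL$, so by duality it lies in $\pi^{-d}L$. Finally, $\sum Ou_i\simeq O^s$ is an orthogonal summand of $L'$.
\end{proof}

\begin{lemma}\label{lem:six}
Any two unimodular lattices $L,L'$ of rank $6$ satisfy $\delta(L,L')\le1000$.
\end{lemma}

\begin{proof}
Let $G$ be the isometry group of $B^6$, a simply connected form of $\Symp_{12}$, and let $U=U_pU^p\subseteq G(\mathbb A_f)$ be the stabiliser of $O^6$. Give $\Omega=G(\Q)\backslash G(\mathbb A_f)/U^p$ its invariant probability measure. The set $\Omega_L=\{x:xO^6\simeq L\}$ is $U_p$-stable and has measure $\nu_L=1/(\mathfrak m\,|\Aut(L)|)$, where by the mass formula \cite{HI}
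\[
\mathfrak m=\prod_{i=1}^6\frac{|\zeta(1-2i)|}2\,\bigl(p^i+(-1)^i\bigr)\le p^{21}.
\]
For $n\in\{3,4\}$ prime to $p$, the group $\Aut(L)$ embeds in $\Symp_{12}(\Z/n\Z)$, so its order is at most $4^{78}$. Therefore $\nu_L\ge p^{-177}$, and likewise for $L'$.

A standard basis of $O_p^6$ gives an embedding $\SL_3(\Q_p)\subseteq G(\Q_p)$, with the natural action on $e_1,e_2,e_3$ and the dual action on $f_1,f_2,f_3$. It maps $\SL_3(\Z_p)$ into $U_p$. By strong approximation $G(\Q_p)$ is transitive on $\Omega$, so it fixes no non-zero vector in the space $L^2_0(\Omega)$ of functions of mean zero. By the Howe--Moore theorem \cite{HM}, neither does $\SL_3(\Q_p)$.

We now use the following case of Oh's bound \cite[Theorem~1.1]{Oh}. In a unitary representation of $\SL_3(\Q_p)$ without non-zero invariant vectors, any two $\SL_3(\Z_p)$-fixed vectors satisfy
\[
|\langle a_n\phi,\phi'\rangle|\le(n+1)p^{-n/2}\|\phi\|\,\|\phi'\|,\qquad a_n=\diag(p^n,1,p^{-n}).
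\]
Take $n=500$, and apply this to the projections to $L_0^2(\Omega)$ of the indicator functions of $\Omega_L$ and $\Omega_{L'}$. The set of $x\in\Omega_L$ with $xa_{500}\in\Omega_{L'}$ has measure at least
\[
\nu_L\nu_{L'}-501\,p^{-250}\sqrt{\nu_L\nu_{L'}}>0.
\]
For such an $x$, the lattice $xa_{500}O^6\simeq L'$ lies between $p^{500}xO^6$ and $p^{-500}xO^6$.
\end{proof}

\begin{proposition}\label{prop:diameter}
Every unimodular lattice $L$ of rank $g\ge6$ satisfies
\[
\delta(L,O^g)\le D(g):=1000+15\,(13\log_2g+28)\ln g.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:split} to $L$, then to $L_1$, and so on. Since $r-\lceil r/15\rceil\ge6$ for $r\ge7$, the process ends at rank exactly $6$, where Lemma~\ref{lem:six} applies. Each step multiplies the rank by at most $14/15$, so there are at most $15\ln g$ steps. Each step contributes at most $13\log_2g+28$ to the distance.
\end{proof}

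\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
We have $D(10^6)<61000$, and $D(g)/g$ is decreasing for $g\ge10^6$. So $D(g)\le g/16$ in this range. Let $\calZ$ be a component of $\calS_g$, and let $L_0$ be as in Corollary~\ref{cor:ball}. By Proposition~\ref{prop:diameter} and the triangle inequality, every superspecial point is represented by a unimodular lattice $L\supseteq\pi^dL_0$ with $0\le d\le g/8\le(m-1)/2$. It lies on $\calZ$ by Corollary~\ref{cor:ball}(i).
\end{proof}

\section{Automorphisms of superspecial points}

\subsection{Large characteristic}\

In this subsection $p\ge5$. Then $1+\pi\Mat_g(O_p)$ is torsion-free \cite[Lemma~6.16]{KY1}. Hence, for every lattice $K$, the finite group $\Aut(K)$ acts faithfully on $K/\pi K$.

Let $K\subseteq B^g$ be a lattice such that
\begin{equation}\label{eq:K}
\pi K\subseteq K^\vee\subseteq K,\qquad\dim_{\F_{p^2}}K/K^\vee=2.
\end{equation}
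Then $\ker\lambda_K\simeq\alpha_p^2$. The quotients of $X_K$ by the subgroups $\alpha_p\subseteq\ker\lambda_K$ form a principally polarised abelian scheme $\mathcal X$ over a projective line $\bbP_K$, as in Moret-Bailly's construction \cite{MB}. The $k$-points of $\bbP_K$ correspond to the lines in $M(K)/M(K)^t=k\otimes_{\F_{p^2}}K/K^\vee$. The superspecial ones are the $p^2+1$ points rational over $\F_{p^2}$, and they correspond to the unimodular lattices between $K^\vee$ and $K$.

The universal subgroup is the Frobenius kernel of the line bundle $\calO(-1)$. This gives an exact sequence
\[
0\longrightarrow\calO(-1)\longrightarrow\calO^{\oplus g}\longrightarrow\Lie(\mathcal X/\bbP_K)\longrightarrow\calO(-p)\longrightarrow0,
\]
so the Hodge line bundle has degree $p-1$ on $\bbP_K$.

\begin{lemma}\label{lem:line}
For every $g\ge2$ there is an integer $w_g\ge1$ such that, for all $p\ge5$ and all $K$ satisfying \eqref{eq:K}, at least one of the following holds:
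\begin{itemize}
\item[(a)] at most $w_g(p-1)$ points of $\bbP_K(k)$ have extra automorphisms;
\item[(b)] some $\gamma\ne1$ in $\Aut(K)$ acts trivially on $K/K^\vee$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathbf A$ be the moduli scheme over $\Z[1/3,\zeta_3]$ of principally polarised abelian schemes of dimension $g$ with level-$3$ structure. It is of finite type, and its Hodge line bundle $\omega$ is ample \cite[Chapter~V]{FC}. The points with extra automorphisms form a closed subset $Z$, namely the union of the fixed loci of the elements of $\Symp_{2g}(\F_3)\setminus\{\pm1\}$. Choose $w_g$ such that $Z$ is the common zero locus of a set of sections of $\omega^{w_g}$. This choice is independent of $p$.

A level-$3$ structure on $X_K$ induces one on $\mathcal X$, and gives a morphism $\varphi:\bbP_K\to\mathbf A$. If its image is not contained in $Z$, one of the chosen sections pulls back to a non-zero section of a line bundle of degree $w_g(p-1)$. This section vanishes on $\varphi^{-1}(Z)$, so (a) holds.

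Otherwise take $u\in\bbP_K(k)\setminus\bbP_K(\F_{p^4})$ and an automorphism $\gamma\ne\pm1$ of the polarised fibre at $u$. The Dieudonn\'e module of this fibre is not superspecial and has colength one in $M(K)$. So $M(K)$ is the smallest superspecial lattice containing it, and $\gamma$ induces an automorphism of $K$. Its action on $K/K^\vee$ is $\F_{p^2}$-linear and has an eigenline which is not defined over $\F_{p^4}$. It is therefore a scalar $c$. This scalar multiplies the non-zero pairing $K/K^\vee\times K/K^\vee\to\pi^{-1}O/O$ by $c^2$, so $c=\pm1$. One of $\pm\gamma$ now satisfies (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $c_g=w_g+2\cdot3^{g(2g+1)}$. There is nothing to prove if $p<5$. Write $(E^g,p\mu)\simeq(X_{\pi^{-1}L},\lambda_{\pi^{-1}L})$ with $L$ unimodular. The form $ph$ makes $\pi^{-1}L/L$ a non-degenerate Hermitian space over $\F_{p^2}$. By the description of $\calP_\mu$ in \cite[Section~2]{KY2}, the points $t\in\calF(\F_{p^2})$ are the isotropic lines in this space. The preimage $L_t\subseteq\pi^{-1}L$ of such a line satisfies \eqref{eq:K}, and the fibre of $\calP_\mu$ over $t$ is $\bbP_{L_t}$.

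Suppose that Lemma~\ref{lem:line}(b) holds for $L_t$. As $L_t^\vee\subseteq L\subseteq L_t$, the element $\gamma$ lies in $\Aut(L)$ and fixes $t=L_t/L$ pointwise. It acts non-trivially on $\pi^{-1}L/L$, so its fixed space lies in a hyperplane. Thus all such $t$ lie in a union of at most $|\Aut(L)|\le|\Symp_{2g}(\F_3)|\le3^{g(2g+1)}$ hyperplanes. A hyperplane contains fewer than $p^{2g-2}/(p^2-1)$ lines, whereas
\[
|\calF(\F_{p^2})|=\frac{(p^g-(-1)^g)(p^{g-1}+(-1)^g)}{p^2-1}\ge\frac{p^{2g-1}}{2(p^2-1)}.
\]
So these $t$ make up a proportion at most $2\cdot3^{g(2g+1)}/p$. Over every other $t$, the proportion of $\F_{p^2}$-points with extra automorphisms is at most $w_g(p-1)/(p^2+1)<w_g/p$.
\end{proof}

\subsection{Large dimension}\

We now construct a superspecial point over $\F_p$ without extra automorphisms. For $p\ge13$ we use a theorem of Bannai \cite{Ban}: in every rank at least $43$ there is a positive definite unimodular $\Z$-lattice with automorphism group $\{\pm1\}$. We tensor it with an elliptic curve. The argument is in the spirit of Kitaoka's work on tensor products of lattices \cite[Chapter~7]{Kit}.

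\begin{proposition}\label{prop:largep}
If $p\ge13$ and $g\ge43$, there is a principally polarised superspecial abelian variety of dimension $g$ over $\F_p$ without extra automorphisms.
\end{proposition}

\begin{proof}
We may choose $E$ with $j(E)\ne0,1728$, so that $O^\times=\{\pm1\}$. If $p\equiv1\bmod12$, any supersingular curve over $\F_p$ will do. Otherwise take the CM invariant $j=54000$ if $p\equiv2\bmod3$, or $j=66^3$ if $p\equiv3\bmod4$. For both values, $j(j-1728)$ has no prime factor greater than $11$.

Let $\Gamma$ be a lattice of rank $g$ given by Bannai's theorem. Its Gram matrix defines a principal polarisation on $E^g$ over $\F_p$. An automorphism of this polarised variety is an element $\gamma\in\End(\Gamma)\otimes O$ which acts isometrically on the Euclidean space $\Gamma_\R\otimes B_\R$. Let $O'\subseteq O$ be the smallest saturated subgroup containing $1$ and all matrix entries of $\gamma$. It suffices to show that $O'=\Z$, for then $\gamma\in\Aut(\Gamma)$.

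Suppose that $O'\neq\Z$. Projection orthogonal to $1$ makes $O'/\Z$ a Euclidean lattice of rank $n\in\{1,2,3\}$. The image of $x\notin\Z$ has squared length $|\mathrm{disc}\,\Z[x]|/4$. This is at least $7/4$, because $O^\times=\{\pm1\}$ excludes the discriminants $-3$ and $-4$. The product of the minimal squared lengths of a lattice of rank $n$ and its dual is at most the square of the Hermite constant, hence at most $2^{2/3}<7/4$. So there is a non-zero homomorphism $\psi:O'\to\Z$ with $\psi(1)=0$ and Euclidean norm less than one.

Put $A=(1\otimes\psi)(\gamma)\in\End(\Gamma)$. For $v\in\Gamma_\R$ we have $Av=(1\otimes\psi)(\gamma(v\otimes1))$, so $A$ has operator norm less than one. Its adjoint $A^*$ also preserves $\Gamma$, since $\Gamma$ is unimodular. The powers of the integral self-adjoint operator $A^*A$ tend to zero, which forces $A=0$. Thus $\ker\psi$ contains $1$ and all entries of $\gamma$, contradicting the minimality of $O'$.
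\end{proof}

For the five remaining primes we use a variant of Construction~A \cite{CS}, applied to a random code without symmetries; cf.~\cite{LPR} for binary codes. Here a matrix is called \emph{monomial} if it is the product of a diagonal matrix, possibly singular, and a permutation matrix. The \emph{weight} of a vector is its number of non-zero coordinates.

\begin{lemma}\label{lem:code}
Let $\ell\ge5$ be a prime and $g\ge10^6$. There is a subspace $C\subseteq\F_\ell^g$ of dimension $n=\lfloor(g-1)/2\rfloor$ such that
\begin{itemize}
\item[(a)] every non-zero vector of $C$ or of $C^\perp$ has weight greater than $g/10$;
\item[(b)] every monomial matrix $A$ with $AC\subseteq C$ is scalar.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $C$ uniformly at random. There are at most $(10e\ell)^{g/10}\le\ell^{2g/5}$ vectors of weight at most $g/10$. A given non-zero vector lies in $C\cup C^\perp$ with probability at most $2\ell^{1-g/2}$. So (a) fails with probability at most $2\ell^{1-g/10}<\frac12$.

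Assume (a), and let $A$ be a non-scalar monomial matrix with $AC\subseteq C$. For $c\in\F_\ell$, the rows and columns of $A-c$ have weight at most two. A non-zero row is not in $C^\perp$, so $(A-c)C$ is a non-zero subspace of $C$. Every vector in the image of $A-c$ has weight at most $2\rank(A-c)$. Hence
\begin{equation}\label{eq:rank}
\rank(A-c)>g/20\qquad\text{for all }c\in\F_\ell.
\end{equation}

Now fix any $A$ satisfying \eqref{eq:rank}. We bound the unconditional probability that $AC\subseteq C$. Generate $C$ by vectors $u_1,\dots,u_n$, each chosen uniformly outside the span of its predecessors. Put $s=\lfloor g/80\rfloor$, and let $W_i$ be the span of $u_1,Au_1,\dots,u_i,Au_i$. Call $i\le s$ \emph{deficient} if $\dim W_i<\dim W_{i-1}+2$. This requires $u_i\in W_{i-1}$, or $(A-c)u_i\in W_{i-1}$ for some $c$. Given the earlier vectors, it has probability at most $2(\ell+1)\ell^{2s-2-4s}\le\ell^{-2s}$. So more than $s/4$ indices are deficient with probability at most $2^s\ell^{-s^2/2}$.

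In the other case $\dim W_s\ge3s/2$. Given $u_1,\dots,u_s$, the quotient $C/\langle u_1,\dots,u_s\rangle$ is a uniformly random subspace of codimension at least $g/2$. It contains the image of $W_s$ with probability at most $\ell^{-gs/4}$. Altogether, $AC\subseteq C$ has probability at most $2^{s+1}\ell^{-s^2/2}$. There are at most $(\ell g)^g$ monomial matrices, and $(\ell g)^g\,2^{s+1}\ell^{-s^2/2}<\frac12$ for $g\ge10^6$. So (a) and (b) hold together with positive probability.
\end{proof}

\begin{proposition}\label{prop:smallp}
If $p\le11$ and $g\ge10^6$, there is a principally polarised superspecial abelian variety of dimension $g$ over $\F_p$ without extra automorphisms.
\end{proposition}

\begin{proof}
Choose $E$ so that its only automorphisms defined over $\F_p$ are $\pm1$. This is automatic for $p\ne3$, and for $p=3$ we take $y^2=x^3+x$. For $p=2,3,5,7,11$, put $\ell=11,7,7,11,5$, respectively. Then $-p$ is a non-zero square modulo $\ell$, so $E[\ell]$ has a basis $P_1,P_2$ of eigenvectors of $\pi$. With $C$ as in Lemma~\ref{lem:code}, the subgroup
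\[
H=C\cdot P_1\oplus C^\perp\cdot P_2\subseteq E[\ell]^g
\]
is defined over $\F_p$ and is maximal isotropic for the Weil pairing of the product polarisation $\mu_0$. Let $f:E^g\to X=E^g/H$ be the quotient map. Then $X$ is superspecial and has a principal polarisation $\lambda$ over $\F_p$ with $f^*\lambda=\ell\mu_0$.

We work over $k$ from now on. The homomorphisms $\phi:E\to X$ correspond, by $\ell\phi=fx$, to the elements $x\in\Hom(E,E^g)=O^g$ with $x(E[\ell])\subseteq H$. The pullback $\phi^*\lambda$ is $Q(x)/\ell$ times the principal polarisation of $E$. If $x\notin\ell O^g$, then $x(E[\ell])\ne0$, and Lemma~\ref{lem:code}(a) gives $Q(x)>g/10>\ell^2$. So the non-zero $\phi$ with smallest pullback are the composites of an automorphism of $E$, a coordinate embedding $E\to E^g$, and $f$. Any $\gamma\in\Aut(X,\lambda)$ permutes these maps. It therefore lifts to an automorphism $\gamma'$ of $E^g$ which preserves $H$ and is the product of a matrix $\diag(u_1,\dots,u_g)$, with $u_i\in O^\times$, and a permutation matrix $\sigma$.

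On $\F_\ell^gP_1\oplus\F_\ell^gP_2$, the map $\gamma'$ has four blocks $A_{ij}$, each the product of a diagonal matrix and $\sigma$. They satisfy
\[
A_{11}C\subseteq C,\qquad A_{21}C\subseteq C^\perp,\qquad A_{12}C^\perp\subseteq C.
\]
By Lemma~\ref{lem:code}(b), both $A_{11}$ and $A_{12}A_{21}$ are scalar. Since $\dim C<\dim C^\perp$, the block $A_{12}$ is singular. Hence $A_{12}A_{21}=0$, and $A_{11}=c\ne0$ because $\gamma'$ is invertible. It follows that $\sigma=1$ and that each $u_i$ acts on $E[\ell]$ by a triangular matrix with upper left entry $c$.

The commutator $u_i\pi u_i^{-1}\pi^{-1}\in O^\times$ is then unipotent on $E[\ell]$. The group $O^\times$ acts faithfully on $E[\ell]$ and its order divides $24$, so this commutator is trivial. Thus $u_i$ is defined over $\F_p$, and $u_i=\pm1$. The sign is determined by $c$, so $\gamma=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
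Propositions~\ref{prop:largep} and~\ref{prop:smallp} provide a superspecial point over $\F_p$ without extra automorphisms. By part (i), it lies on every component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:B}, it suffices to treat each fixed $g\ge2$ for all sufficiently large $p$. Let $\calZ$ be a component of $\calS_g$.

Suppose that $g=2$ and $p\ge\max(5,w_2)$. Then $\calZ$ is the image of $\bbP_\Lambda$ for a lattice with $\Lambda^\vee=\pi\Lambda$. Since $\Aut(\Lambda)$ acts faithfully on $\Lambda/\pi\Lambda$, alternative (b) of Lemma~\ref{lem:line} is impossible. As $w_2(p-1)<p^2+1$, some superspecial point of $\bbP_\Lambda$ has no extra automorphisms.

Suppose that $g\ge3$ and $p>c_g$. Take $L_0$ as in Corollary~\ref{cor:ball}, and define $\mu$ by $(E^g,p\mu)\simeq(X_{\pi^{-1}L_0},\lambda_{\pi^{-1}L_0})$. Each point of $\calP_\mu(\F_{p^2})$ gives a unimodular lattice $L$ between $(L_0)_t^\vee$ and $(L_0)_t$ for some isotropic line $t$. By Corollary~\ref{cor:ball}(ii), all these superspecial points lie on $\calZ$. By Theorem~\ref{thm:C}, at least one of them has automorphism group $\{\pm1\}$.
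\end{proof}

\begin{remark}\label{rem:final}
The exceptional set in Theorem~\ref{thm:A} contains the three pairs for which Oort's conjecture fails. It also contains $(2,3)$, since the only principally polarised superspecial surface in characteristic $3$ is a product \cite{IKO}. Theorem~\ref{thm:B}(i) fails for $g=2$ and large $p$: a component of $\calS_2$ has at most $p^2+1$ superspecial points, while by the mass formula $\calA_2$ has at least $(p-1)(p^2+1)/2880$. We do not know the smallest dimension from which Theorem~\ref{thm:B}(i) holds for all $p$.
\end{remark}

\end{document}
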